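\documentclass[reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Decay for the two-dimensional beam equation]
{A short proof of the decay estimates for the two-dimensional beam equation with potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper concerns the two-dimensional beam equation
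\[
\partial_t^2u+(\Delta^2+V)u=0
\]
with a real decaying potential. Chen, Cheng, Wan and Yao proved $L^1\to L^\infty$ estimates for its solution operators for every type of zero energy, together with logarithmically weighted refinements. We give a shorter proof of all four of their main theorems, lower bounds included.

Instead of expanding the perturbed resolvent, we estimate the distorted plane waves. At low energy these are governed by one linear system whose coefficients are affine in $\log\lambda$. The optical theorem gives an a priori bound for the system. Its solution is a rational function of $\log\lambda$, and the degree of that function determines the decay rates. The argument needs only $|V(x)|\lesssim\la x\ra^{-\mu}$ with $\mu>11$ up to second-kind resonances, and with $\mu>14$ in the remaining cases.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

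\subsection{Introduction}
We study the long-time behavior of solutions to the beam (or plate) equation
\begin{equation}\label{beam}
\partial_t^2u+Hu=0,\qquad H=\Delta^2+V(x),\qquad x\in\R^2,
\end{equation}
where $V$ is real and $|V(x)|\lesssim\la x\ra^{-\mu}$. On the absolutely continuous subspace of $H$, the solution is $U_{\cos}(t)u(0)+tU_{\sin}(t)\partial_tu(0)$, where
\[
U_{\cos}(t)=\cos(t\sqrt H)P_{\rm ac}(H),\qquad
U_{\sin}(t)=\frac{\sin(t\sqrt H)}{t\sqrt H}P_{\rm ac}(H).
\]
For $V=0$, both operators map $L^1$ to $L^\infty$ with norm comparable to $|t|^{-1}$. A potential can change this rate through the solutions of $H\phi=0$.

Chen--Cheng--Wan--Yao \cite{CCWY} described this effect for all zero-energy types. They obtained the rates $|t|^{-1}$, $|t|^{-1}(\log|t|)^2$ and $(\log|t|)^{-1}$, and they found the moment conditions that produce logarithmic losses and weighted gains. Their proof expands the inverse of the Birman--Schwinger operator as a $7\times7$ operator matrix, one component of which is subdivided further. The blocks are then estimated case by case. The sharp results require exact leading coefficients and cancellations between different blocks.

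Our purpose is to prove the same theorems without that expansion. A single argument covers all zero-energy types, and the moment conditions are read off from the five linear equations \eqref{M0}--\eqref{M3} and \eqref{M4}.

\subsection{Some notations}\label{notations}
The following conventions are in force throughout.
\begin{itemize}
\item $a\lesssim b$ means $a\le Cb$, and $a\sim b$ means $a\lesssim b\lesssim a$. Constants may depend on $V$. The number $\eps\in(0,1)$ is small and may decrease from line to line.

\item $\la x\ra=1+|x|$ and $\omega(x)=\log(2+|x|)$. The norms of $L^{2,s}$, $L^1_\omega$ and $L^\infty_{-\omega}$ are $\|\la x\ra^sg\|_2$, $\|\omega g\|_1$ and $\|g/\omega\|_\infty$. We put $W_{-\sigma}=\bigcap_{s>\sigma}L^{2,-s}$. Inner products are linear in the first argument.

\item $d\theta$ is the uniform probability measure on $S^1$. The space $Y\subset L^2(S^1)$ consists of the trigonometric polynomials of degree at most $4$.

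\item $D=\lambda\partial_\lambda$. For a function $a$ with values in a Banach space, $a=O_2(m)$ means $\|D^ka\|\lesssim m$ for $k\le2$. If $a$ also depends on $\theta$, then $a=O_*(m)$ means $\|D^k\partial_\theta^ja\|\lesssim m$ for $k\le2$, $j+k\le3$. These bounds are uniform in all other variables, and they multiply by Leibniz's rule.

\item A \emph{rational function} is a quotient $R(L)=P(L)/q(L)$, where the polynomial $P$ has coefficients in a Banach space and the polynomial $q$ is scalar. Its degree is $d=\deg P-\deg q$, with $\deg0=-\infty$. If $R\ne0$, then
\begin{equation}\label{rational}
R(L)=L^d\big(R_d+O(|L|^{-1})\big)\ \text{ with }R_d\ne0,\qquad R^{(k)}(L)=O(|L|^{d-k}),
\end{equation}
as $L\to\infty$ in $\C$. Thus a bound on $R$ along one ray bounds $R$ and its derivatives in every direction.
\end{itemize}

\subsection{Main results}
We use the classification of \cite{CCWY}, expressed through spaces of solutions.

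\begin{definition}
Let $\E\supset\E_1\supset\E_2$ be the spaces of solutions of $H\phi=0$ in $W_{-1}$, $W_0$ and $L^2$, respectively. Zero is
\begin{itemize}
\item[(i)] a \emph{regular point or a first-kind resonance} if $\E=\{0\}$ (we never need to separate the two);
\item[(ii)] a \emph{second-kind resonance} if $\E\neq\{0\}$ and $\E_1=\{0\}$;
\item[(iii)] a \emph{third-kind resonance} if $\E_1\ne\{0\}$ and $\E_2=\{0\}$;
\item[(iv)] an \emph{eigenvalue} if $\E_2\ne\{0\}$.
\end{itemize}
There is a \emph{$p$-wave resonance} if $\E\ne\E_1$, and a \emph{$d$-wave resonance} if $\E_1\ne\E_2$.
\end{definition}

Our standing assumption is that $H$ has no positive eigenvalues and that
\begin{equation}\label{condition}
|V(x)|\lesssim\la x\ra^{-\mu},\qquad
\mu>\begin{cases}11,&\E_1=\{0\},\\14,&\E_1\ne\{0\}.\end{cases}
\end{equation}
For $\phi\in\E$, put
\[
\mathfrak M_2(\phi)=\Big(\int x_ix_jV\phi\,dx\Big)_{i,j=1}^2,\qquad \tau(\phi)=\int|x|^2V\phi\,dx .
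\]
These are the complex conjugates of the moments in \cite{CCWY}, so their kernels are the same. Let $\E_3$ be the set of $\phi\in\E_2$ for which $\int(\theta\cdot x)^4V\phi\,dx$ is independent of $\theta\in S^1$. By polarization, this is the condition in \cite{CCWY} that the tensor $\int x_ix_jx_kx_lV\phi\,dx$ be isotropic.

\begin{theorem}\label{main1}
Assume \eqref{condition}, and suppose that $H$ has no positive eigenvalues and \textbf{no $d$-wave resonance}. Then there is an index $\nu\in\{-1,0,1\}$ such that, with $n=\max(\nu,0)$,
\begin{equation}\label{unweighted}
\|U_{\cos}(t)\|_{L^1\to L^\infty}+\|U_{\sin}(t)\|_{L^1\to L^\infty}\lesssim\frac{(\log(2+|t|))^{2n}}{|t|},\qquad t\ne0,
\end{equation}
and, for $|t|\gg1$,
\begin{align}
\|U_{\cos}(t)\|_{L^1_\omega\to L^\infty_{-\omega}}&\lesssim|t|^{-1}(\log|t|)^{2n-1},\label{wcos}\\
\|U_{\sin}(t)\|_{L^1_\omega\to L^\infty_{-\omega}}&
\begin{cases}\lesssim(|t|\log|t|)^{-1},&\nu=-1,\\ \sim|t|^{-1}(\log|t|)^{2\nu},&\nu=0,1.\end{cases}\label{wsin}
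\end{align}
The index takes the following values.
\begin{itemize}
\item[(i)] If zero is a regular point or a first-kind resonance, then $\nu=-1$.
\item[(ii)] If zero is a second-kind resonance, then $\nu=1$ when $\tau\not\equiv0$ and $\ker\mathfrak M_2\ne\{0\}$; $\nu=-1$ when $\ker\tau=\{0\}$; and $\nu=0$ otherwise.
\item[(iii)] If zero is an eigenvalue and there is no $p$-wave resonance, then $\nu=-1$ when $\E_2=\E_3$, and $\nu=0$ otherwise.
\end{itemize}
In the remaining case of an eigenvalue with a $p$-wave resonance, \eqref{unweighted} gives the bound $|t|^{-1}(\log(2+|t|))^2$.
\end{theorem}

\begin{theorem}\label{main2}
Assume \eqref{condition}, and suppose that $H$ has no positive eigenvalues and has \textbf{a $d$-wave resonance}. Then
\[
\|U_{\cos}(t)\|_{L^1\to L^\infty}\sim\|U_{\sin}(t)\|_{L^1\to L^\infty}\sim\frac1{\log|t|},\qquad|t|\gg1.
\]
\end{theorem}

\begin{remark}
The rates and the moment criteria are due to \cite{CCWY}. Theorem \ref{main1} contains Theorems 1.2, 1.4 and 1.7 of that paper, which assume $\mu>11$, $\mu>14$ and $\mu>22$, respectively. Theorem \ref{main2} contains its Theorem 1.6, which assumes $\mu>18$. What is new here is the proof and the weaker hypothesis \eqref{condition}.
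\end{remark}

\subsection{Further background}

\subsubsection{Resolvent expansions and dispersive estimates}
The derivation of time decay from threshold expansions goes back to Jensen--Kato \cite{JK} and Murata \cite{Mu}, and Jensen--Nenciu \cite{JN} gave a general inversion scheme. For $-\Delta+V$ on $\R^2$, dispersive estimates are due to Schlag \cite{Sch} and Erdo\u{g}an--Green \cite{EG1,EG2}. The thresholds of $\Delta^2+V$ on $\R^2$ were classified by Li--Soffer--Yao \cite{LSY}. More recently, Wan--Yao \cite{WY} applied the expansion of \cite{CCWY} to $e^{-itH}$, and Cheng--Soffer--Wu--Yao \cite{CSWY} used full resolvent expansions to study wave operators in low even dimensions.

Several of our tools come from this line of work. We rescale the Birman--Schwinger operator on subspaces with vanishing moments, as in \cite{CHHZ,CCWY}. We pass from polynomial to logarithmic weights as in \cite{EG2,CCWY}. Proposition \ref{char} follows \cite[Section 8]{CCWY}, and the Taylor and van der Corput arguments of Section \ref{sec:lemmas} are variants of those in \cite{LSY,CCWY}. All of these steps are proved below.

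\subsubsection{Generalized eigenfunctions}
Expansions in distorted plane waves and the optical theorem are classical; see Ikebe \cite{Ik} and Agmon \cite{Ag}. It is also well known that even-dimensional expansions involve rational functions of $\log\lambda$; see \cite{Mu,MS,CD}. Closest in spirit to our argument is the work of Strohmaier--Waters \cite{SW}, who study generalized eigenfunctions and the scattering matrix of Laplace operators at low energy, using the Hahn meromorphic functions of \cite{MS}. Here we need only the elementary fact \eqref{rational}.

\subsection{The ideas of the proof}
Write $V=Uv^2$, where $v=|V|^{1/2}$ and $U$ takes the values $\pm1$, and let $M=U+vR_0^+(\lambda^4)v$. The spectral density of $H$ is $\int\psi(x)\overline{\psi(y)}\,d\theta$, where
\[
\psi=e^{i\lambda\theta\cdot x}-R_0^+(\lambda^4)vf,\qquad Mf=ve^{i\lambda\theta\cdot x}.
\]
The proof rests on three observations.

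First, only the vector $f$ is needed. The norm of $M^{-1}$ can be as large as $\lambda^{-4}$, but the square of the size of $f$ is already compatible with the claimed decay. Hence one second-order Taylor expansion of the free resolvent controls $\psi$ uniformly in $x$, for every zero-energy type.

Second, after rescaling by powers of $\lambda$ alone, the equation for $f$ becomes
\[
\big(K_L+\tfrac i8\gamma^*\gamma\big)u=\gamma^*h
\]
up to errors of order $\lambda^\eps$. Here $L=\log\lambda+\mathrm{const}$, the operator $K_L$ is self-adjoint and affine in $L$, and $\gamma$ has finite rank. Taking imaginary parts gives $\|\gamma u\|\le8\|h\|$. This form of the optical theorem replaces the computation of Schur complements.

Third, $u$ is rational in $L$. Bounds on its size therefore imply bounds on its derivatives, with a gain of one logarithm. That gain is the source of the weighted estimates. In the absence of a $d$-wave, $\psi$ is asymptotic to a zero-energy solution that is rational in $L$, and its degree gives the index $\nu$. Since the spectral density is nonnegative, no cancellation can spoil the lower bounds.

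Section \ref{sec:waves} states the technical results. Sections \ref{sec:high} and \ref{sec:low} deduce the main theorems from them, and Sections \ref{sec:char}--\ref{sec:lemmas} prove them.

\section{Resolvents and distorted plane waves}\label{sec:waves}

\subsection{Free resolvent}
For $s>1/2$, the resolvent of $-\Delta$ extends continuously to $(0,\infty)\pm i0$ as an operator from $L^{2,s}$ to $L^{2,-s}$; see \cite{Ag}. By partial fractions, the same is true of $R_0(z)=(\Delta^2-z)^{-1}$. The boundary value $R_0^+(\lambda^4)$ is convolution with $\lambda^{-2}F(\lambda x)$, where
\[
F(x)=\frac i8H_0^{(1)}(|x|)-\frac1{4\pi}K_0(|x|).
\]
With $\gamma_E$ denoting Euler's constant, the Bessel series \cite[Chapter 9]{AS} give
\begin{equation}\label{series}
\begin{aligned}
\Im F(x)&=\frac18J_0(|x|)=\frac18\int e^{i\theta\cdot x}d\theta,\\
\Re F(x)&=\frac1{2\pi}\sum_{k\text{ odd}}\frac{(|x|/2)^{2k}}{(k!)^2}\Big(\log\frac{|x|}2+\gamma_E-\sum_{j=1}^k\frac1j\Big).
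\end{aligned}
\end{equation}
For $s\ge1$, the $k$th derivative of $e^{-is}H_0^{(1)}(s)$ is $O(s^{-1/2-k})$, while $K_0$ and its derivatives decay exponentially. Set
\[
L=\log\frac\lambda2+\gamma_E-1,\qquad G(x)=\frac{|x|^2\log|x|}{8\pi},\qquad\widetilde G(x)=\frac{|x|^6(\log|x|-\frac56)}{4608\pi}.
\]
Then $D=\partial_L$ on functions of $L$, and
\begin{align}
\lambda^{-2}\Re F(\lambda x)&=G+\frac{L|x|^2}{8\pi}+O_2(\lambda^{2+\eps}|x|^{4+\eps})\label{exp1}\\
&=G+\frac{L|x|^2}{8\pi}+\lambda^4\Big(\widetilde G+\frac{L|x|^6}{4608\pi}\Big)+O_2(\lambda^{4+\eps}|x|^{6+\eps}).\label{exp2}
\end{align}
Indeed, these follow from \eqref{series} when $\lambda|x|\le1$, and the remainders dominate when $\lambda|x|\ge1$.

Fix a smooth nonincreasing function $\chi$ on $[0,\infty)$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Call a function $\Phi$ on $\R^2\setminus\{0\}$ \emph{outgoing} if $|(x\cdot\nabla)^k(e^{-i|x|}\Phi)|\lesssim\la x\ra^{-1/2}$ for $k\le2$. By the facts above, $F$ and $\nabla F$ are outgoing, and
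\begin{equation}\label{hessian}
\partial_i\partial_jF(x)=\frac{\delta_{ij}}{4\pi}\chi(|x|)\log|x|+\Phi_{ij}(x)\qquad\text{with }\Phi_{ij}\text{ outgoing}.
\end{equation}
Since $\big||x-z|-|x|\big|\le|z|$, every outgoing $\Phi$ satisfies
\begin{equation}\label{outgoing}
\big|D^k\big(e^{-i\lambda|x|}\Phi(\lambda(x-z))\big)\big|\lesssim\la\lambda z\ra^k\la\lambda(x-z)\ra^{-1/2},\qquad k\le2,\ \lambda>0.
\end{equation}

\subsection{The spectral density}
All polynomial weights below are absorbed by the fact that
\begin{equation}\label{weights}
\la x\ra^{9/2+\eps}v\in L^2,\qquad\text{and}\qquad\la x\ra^{6+\eps}v\in L^2\ \text{ if }\E_1\ne\{0\}.
\end{equation}
Define $\Gamma:L^2(\R^2)\to L^2(S^1)$ by
\[
\Gamma w(\theta)=\widehat{vw}(\lambda\theta)=\int e^{-i\lambda\theta\cdot z}v(z)w(z)\,dz.
\]
The operator $M=U+vR_0^+(\lambda^4)v$ is a compact perturbation of $U$, and $\Im M=\frac1{8\lambda^2}\Gamma^*\Gamma$ by \eqref{series}.

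This operator is invertible for every $\lambda>0$. Indeed, if $Mw=0$, then $\Gamma w=0$, so the Lipschitz function $\widehat{vw}$ vanishes on $|\xi|=\lambda$. Hence $\phi=-R_0^+vw$ belongs to $H^4$. It satisfies $w=Uv\phi$ and $H\phi=\lambda^4\phi$, so $\phi=0$ and $w=0$.

It follows that $R_V(z)=(H-z)^{-1}$ has continuous boundary values on $(0,\infty)$, with
\begin{equation}\label{symmetric}
R_V^+=R_0^+-R_0^+vM^{-1}vR_0^+,\qquad R_V^+V=R_0^+vM^{-1}v.
\end{equation}
The negative spectrum is discrete, so $P_{\rm ac}(H)=\mathbf 1_{(0,\infty)}(H)$. Define
\begin{equation}\label{deff}
f=f(\lambda,\theta)=M^{-1}(ve^{i\lambda\theta\cdot x}),\qquad\psi=\psi(x,\lambda,\theta)=e^{i\lambda\theta\cdot x}-R_0^+(\lambda^4)vf,
\end{equation}
and note that $f=Uv\psi$. The resolvent identities give
\[
R_V^+-R_V^-=(1-R_V^+V)(R_0^+-R_0^-)(1-VR_V^-).
\]
Together with \eqref{series} and \eqref{symmetric}, this yields
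\begin{equation}\label{density}
E_\lambda(x,y):=8\lambda^2\Im R_V^+(\lambda^4)(x,y)=\int\psi(x,\lambda,\theta)\overline{\psi(y,\lambda,\theta)}\,d\theta .
\end{equation}

Both propagators are even in $t$, so from now on $t>0$. Let $\kappa(s)$ be $\cos s$ or $s^{-1}\sin s$, and let $U_\kappa(t)$ be the corresponding propagator. Put $\beta(s)=\chi(s)-\chi(2s)\ge0$. Stone's formula reads
\begin{equation}\label{stone}
U_\kappa(t,x,y)=\sum_{\Lambda\in2^{\mathbb Z}}I_\Lambda\big(E_\lambda(x,y)\big),\qquad
I_\Lambda(a)=\frac1{2\pi}\int_0^\infty\kappa(t\lambda^2)\beta(\lambda/\Lambda)a(\lambda)\lambda\,d\lambda .
\end{equation}
The series converges strongly on $L^2$. We shall bound it absolutely and uniformly in $x,y$, which justifies its use as a kernel.

\subsection{Asymptotic expansion near zero}
We measure $f$ together with three of its moments:
\[
\mathbf m(\lambda,\theta)=\Big(\lambda^{-2}\int vf\,dz,\ \ \lambda^{-1}\int zvf\,dz,\ \ L\int|z|^2vf\,dz,\ \ f\Big)\in\C^4\oplus L^2.
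\]
The next theorem is proved in Section \ref{sec:asymp}.

\begin{theorem}\label{asymp}
There is a small $\lambda_0\in2^{\mathbb Z}$ such that the following hold for $0<\lambda\le2\lambda_0$.

\textup{(I)} Suppose that there is no $d$-wave resonance. Then $\E$ is finite dimensional, its elements are $O(\omega)$, and
\begin{equation}\label{local}
\psi(x,\lambda,\theta)=\Psi(x,L,\theta)+O_2(\lambda^\eps\la x\ra^5),
\end{equation}
where $\Psi$ is a rational function of $L$ with values in $\E\otimes Y$. The number $\nu=\max(\deg\Psi,-1)$ is at most $1$ and takes the values listed in Theorem \ref{main1}. Moreover, $\mathbf m=O_*(|L|^n)$ with $n=\max(\nu,0)$.

\textup{(II)} Suppose that there is a $d$-wave resonance. Then $\mathbf m=O_*(|\lambda L|^{-1})$, and there is $w\in L^2$ with
\[
\int|\la f,w\ra|^2d\theta\sim|\lambda L|^{-2}.
\]
\end{theorem}

We take $\lambda_0$ so small that $L\le-1$ and $|\lambda L|\le1$ for $\lambda\le2\lambda_0$, and that this range of $L$ avoids the poles of the rational functions involved.

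\subsection{Two fundamental lemmas}
We say that a kernel depending on $\lambda$ \emph{has size} $m(\lambda)$ if it is a sum of a fixed number of terms
\[
e^{i\lambda r}O_2\big(m(\lambda)\la\lambda r\ra^{-1/2}\big),\qquad r=r(x,y)\in\R,\quad|r|\le|x|+|y|.
\]
The following lemmas are proved in Section \ref{sec:lemmas}.

\begin{lemma}\label{spatial}
The kernel $J_0(\lambda|x-y|)$ has size $1$ for $\lambda>0$. If $\mathbf m=O_*(N(\lambda))$ for $\lambda\le2\lambda_0$, where $N\ge1$, then $E_\lambda$ has size $N^2$ in that range.
\end{lemma}

\begin{lemma}\label{osc}
Let $a=e^{i\lambda r}O_2(\la\lambda r\ra^{-1/2})$ on $[\Lambda/2,2\Lambda]$, and put $\sigma=|\log(t\Lambda^2)|$. Call $\Lambda$ \emph{stationary} if $t\Lambda^2\ge1$ and $t\Lambda/2\le|r|\le8t\Lambda$. Then
\[
|I_\Lambda(a)|\lesssim\begin{cases}t^{-1},&\Lambda\text{ stationary},\\t^{-1}e^{-\sigma},&\text{otherwise}.\end{cases}
\]
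For given $t$ and $r$, at most five dyadic numbers are stationary.
\end{lemma}

\section{High energy decay estimates}\label{sec:high}

\begin{proposition}\label{high}
The sum $\sum_{\Lambda>\lambda_0}|I_\Lambda(E_\lambda(x,y))|$ is $O(t^{-1})$ uniformly in $x,y$. It is $O(t^{-2})$ if $|x|+|y|<\lambda_0t$.
\end{proposition}

\begin{proof}
Let $\lambda\ge\lambda_0$ and $k\le2$. Since $|D^kF(\lambda x)|\lesssim\la\lambda x\ra^k$, the Hilbert--Schmidt norm of $D^k(M-U)$ is $O(\lambda^{k-2})$. The operator $M$ is continuous in $\lambda$, invertible, and tends to $U$ as $\lambda\to\infty$. Hence $M^{-1}=O_2(1)$.

Put $b_x(z)=e^{-i\lambda|x|}v(z)F(\lambda(x-z))$. By \eqref{outgoing},
\[
\|D^kb_x\|_2^2\lesssim\lambda^{2k-1}\int\frac{\la z\ra^{4-\mu}}{|x-z|}\,dz\lesssim\frac{\lambda^{2k}}{\lambda\la x\ra}\lesssim\frac{\lambda^{2k}}{\la\lambda x\ra}.
\]
By \eqref{symmetric},
\[
E_\lambda(x,y)=J_0(\lambda|x-y|)-8\Im\Big(e^{i\lambda(|x|+|y|)}\lambda^{-2}\la M^{-1}b_y,\overline{b_x}\ra\Big).
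\]
The factor $\lambda^{-2}$ compensates for two derivatives, so $E_\lambda$ has size $1$. Summing the bounds of Lemma \ref{osc} gives the first claim. If $|x|+|y|<\lambda_0t$, no $\Lambda\ge2\lambda_0$ is stationary, and the sum is at most $C\sum_{\Lambda>\lambda_0}t^{-2}\Lambda^{-2}$.
\end{proof}

\section{Low energy estimates}\label{sec:low}
In this section we deduce the main theorems from Theorem \ref{asymp}. For $\Lambda\le\lambda_0$ we have $|\log\Lambda|\le\log(2+t)+\sigma$. For $t\ge2$ we also have
\begin{equation}\label{slow}
|\log\Lambda|^{\pm1}\lesssim(\log t)^{\pm1}(1+\sigma).
\end{equation}

\subsection{Absence of a \texorpdfstring{$d$}{d}-wave resonance}

\begin{proof}[Proof of Theorem \ref{main1}]
By Theorem \ref{asymp}(I) and Lemma \ref{spatial}, $E_\lambda$ has size $|L|^{2n}$. A stationary $\Lambda\le\lambda_0$ satisfies $|\log\Lambda|\le\log(2+t)$. Hence Lemma \ref{osc} gives
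\[
\sum_{\Lambda\le\lambda_0}|I_\Lambda(E_\lambda)|\lesssim\frac{(\log(2+t))^{2n}}t\Big(1+\sum_\Lambda(1+\sigma)^2e^{-\sigma}\Big)\lesssim\frac{(\log(2+t))^{2n}}t.
\]
Together with Proposition \ref{high}, this proves \eqref{unweighted}.

For the weighted bounds, let $t\gg1$. By \eqref{density} and \eqref{local},
\[
E_\lambda=E^0(L)+O_2(\lambda^\eps\la x\ra^5\la y\ra^5),\qquad E^0(L)=\int\Psi(x,L,\theta)\overline{\Psi(y,L,\theta)}\,d\theta .
\]
Fix this $\eps$, and put $\delta=t^{-1}(\log t)^{2n-1}\omega(x)\omega(y)$. If $\la x\ra\la y\ra>t^{\eps/20}$, then $\omega(x)\omega(y)\gtrsim\log t$, so both kernels are $O(\delta)$ by the unweighted estimate.

Suppose now that $\la x\ra\la y\ra\le t^{\eps/20}$. High energies contribute $O(t^{-2})$. By Lemma \ref{osc} with $r=0$, the remainder $E_\lambda-E^0(L)$ contributes at most
\[
Ct^{-1+\eps/4}\sum_\Lambda\Lambda^\eps e^{-\sigma}\lesssim t^{-1-\eps/4}.
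\]
The function $E^0$ is rational of degree at most $2\nu$, with values in a finite-dimensional space of kernels that are $O(\omega(x)\omega(y))$. By \eqref{rational}, its first two derivatives are $O(|L|^{2n-1}\omega(x)\omega(y))$. Let $L_t$ be the value of $L$ at $\lambda=t^{-1/2}$. The mean value theorem and \eqref{slow} give, for $\lambda\sim\Lambda$,
\[
E^0(L)-E^0(L_t)=O_2\big((\log t)^{2n-1}(1+\sigma)^2\omega(x)\omega(y)\big).
\]
By Lemma \ref{osc} with $r=0$, this difference contributes $O(\delta)$.

It remains to integrate the constant $E^0(L_t)$. Integration by parts and the Dirichlet integral give
\[
\sum_{\Lambda\le\lambda_0}I_\Lambda(1)=\frac1{4\pi}\int_0^\infty\kappa(ts)\chi(\sqrt s/\lambda_0)\,ds
=\begin{cases}O(t^{-2}),&\kappa(s)=\cos s,\\ \frac1{8t}+O(t^{-2}),&\kappa(s)=s^{-1}\sin s.\end{cases}
\]
Therefore, for $\la x\ra\la y\ra\le t^{\eps/20}$,
\begin{equation}\label{leading}
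U_{\cos}(t,x,y)=O(\delta),\qquad U_{\sin}(t,x,y)=\frac{E^0(L_t)}{8t}+O(\delta).
\end{equation}
Since $E^0(L_t)=O((\log t)^{2\nu}\omega(x)\omega(y))$, we obtain \eqref{wcos} and the upper bounds in \eqref{wsin}.

Finally, let $\nu\ge0$, and let $\Psi_\nu\ne0$ be the leading coefficient of $\Psi$. Choose $\varphi\in C_c^\infty$ with $c_\varphi=\int|\la\Psi_\nu(\cdot,\theta),\varphi\ra|^2d\theta>0$. By \eqref{leading},
\[
\la U_{\sin}(t)\varphi,\varphi\ra=\frac{L_t^{2\nu}}{8t}\Big(c_\varphi+O\big((\log t)^{-1}\big)\Big),
\]
which gives the lower bound in \eqref{wsin}.
\end{proof}

\subsection{Presence of a \texorpdfstring{$d$}{d}-wave resonance}

\begin{proof}[Proof of Theorem \ref{main2}]
By Theorem \ref{asymp}(II) and Lemma \ref{spatial}, $E_\lambda$ has size $|\lambda L|^{-2}$. For every $\Lambda\le\lambda_0$, stationary or not, Lemma \ref{osc} gives
\[
|I_\Lambda(E_\lambda)|\lesssim(\log\Lambda)^{-2}\min\big(1,(t\Lambda^2)^{-1}\big).
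\]
By \eqref{slow} and Proposition \ref{high}, the terms of \eqref{stone} with $t\Lambda^2>1/4$ sum to $O((\log t)^{-2})$, uniformly in $x,y$. Since $\sum_{t\Lambda^2\le1/4}(\log\Lambda)^{-2}\sim(\log t)^{-1}$, the upper bound follows.

For the lower bound, take $w$ from Theorem \ref{asymp}(II) and put $\varphi=Uvw\in L^1\cap L^2$. Since $f=Uv\psi$,
\[
\la E_\lambda\varphi,\varphi\ra=\int|\la f,w\ra|^2d\theta\sim|\lambda L|^{-2}.
\]
If $t\Lambda^2\le1/4$, then $\kappa(t\lambda^2)\ge1/2$ on the support of $\beta(\lambda/\Lambda)$. Hence $I_\Lambda(\la E_\lambda\varphi,\varphi\ra)\gtrsim(\log\Lambda)^{-2}$. Summing these positive terms gives $|\la U_\kappa(t)\varphi,\varphi\ra|\gtrsim(\log t)^{-1}$ for $t\gg1$.
\end{proof}

\section{A characterization of zero resonances}\label{sec:char}
If $V=0$, then $\E=\C$, $\tau\equiv0$ and $f=0$, and Theorem \ref{asymp} holds with $\Psi=1$. In this section and the next, we therefore assume $V\ne0$.

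For a function $g$, let $[g]$ denote the operator $w\mapsto v\,(g*(vw))$. Put $T=U+[G]$, a self-adjoint compact perturbation of $U$. The Taylor coefficients of $\Gamma w$ in $\lambda$ are the trigonometric polynomials
\[
p_kw(\theta)=\frac{(-i)^k}{k!}\int(\theta\cdot z)^kv(z)w(z)\,dz.
\]
Thus $p_kw$ has the parity of $k$ under $\theta\mapsto-\theta$, and it vanishes exactly when all moments of $vw$ of order $k$ vanish. Define
\[
Z_2=\{w\in L^2: p_0w=p_1w=0,\ Tw\in\C v\}.
\]
For $w\in Z_2$, write $Tw=c(w)v$, and let
\[
Z_3=\{w\in Z_2:c(w)=0,\ p_2w=0\},\qquad Z_4=\{w\in Z_3:p_3w=0\}.
\]
These spaces are finite dimensional because $T$ is Fredholm.

\begin{proposition}\label{char}
The map $w\mapsto\phi_w=c(w)-G*(vw)$ is an isomorphism from $Z_2$ onto $\E$, with inverse $\phi\mapsto Uv\phi$. It maps $Z_3$ onto $\E_1$ and $Z_4$ onto $\E_2$. Moreover, $|\phi_w|\lesssim\omega\|w\|_2$.
\end{proposition}

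\begin{proof}
Let $k\in\{2,3,4\}$ and $|x|\ge2$. The difference between $G(x-z)$ and its Taylor polynomial in $z$ of degree $k-1$ is $O(|x|^{2-k}\omega(x)\la z\ra^k\omega(z))$. This follows from Taylor's theorem if $|z|\le|x|/2$, and by bounding each term separately otherwise. By \eqref{weights}, we conclude that
\begin{equation}\label{decay}
p_0w=\dots=p_{k-1}w=0\quad\Longrightarrow\quad|G*(vw)|\lesssim\la x\ra^{2-k}\omega(x)\|w\|_2.
\end{equation}
Hence $\phi_w$ belongs to $W_{-1}$, $W_0$ or $L^2$ when $w$ belongs to $Z_2$, $Z_3$ or $Z_4$, respectively. The relation $Tw=c(w)v$ says that $w=Uv\phi_w$. Since $\Delta^2G=\delta_0$, it follows that $\Delta^2\phi_w=-vw=-V\phi_w$.

Conversely, let $\phi\in\E$ and $w=Uv\phi$. If $P$ is a homogeneous polynomial of degree $j\le3$, then
\[
\Big|\int\chi(|x|/R)Pvw\,dx\Big|=\Big|\int\phi\,\Delta^2\big(\chi(|x|/R)P\big)dx\Big|\lesssim R^{j-3}\|\phi\|_{L^2(R\le|x|\le2R)}.
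\]
As $R\to\infty$, this tends to zero for $j\le1$. It does so for $j\le2$ if $\phi\in\E_1$, and for $j\le3$ if $\phi\in\E_2$. So the required moments vanish.

The tempered distribution $\phi+G*(vw)$ is biharmonic, hence a polynomial. By \eqref{decay} it lies in $W_{-1}$, so it is a constant $c$, and $Tw=cv$. If $\phi\in\E_1$, this constant lies in $W_0$, so $c=0$.
\end{proof}

We write $\tau(w)=\tau(\phi_w)=\int|z|^2vw\,dz$ for $w\in Z_2$. The conditions in Theorem \ref{main1} translate through
\begin{equation}\label{dictionary}
p_2w=-\tfrac12\,\theta\cdot\mathfrak M_2(\phi_w)\theta,\qquad\la p_2w,1\ra=-\tfrac14\tau(w).
\end{equation}
Likewise, $\E_2=\E_3$ means that $p_4w$ is constant for every $w\in Z_4$.

The next lemma is the classical conditional positive definiteness of $|x|^6\log|x|$; compare \cite{Mi}.

\begin{lemma}\label{positive}
If $\mu>14$, then $S=[\widetilde G]$ satisfies $\la Sw,w\ra>0$ for $0\ne w\in Z_4$.
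\end{lemma}

\begin{proof}
Rescaling $\xi$ shows that, for constants $C_1>0$ and $C_2\in\R$,
\[
\int_{\R^2}\Big(\cos(x\cdot\xi)-1+\frac{(x\cdot\xi)^2}{2!}-\frac{(x\cdot\xi)^4}{4!}+\mathbf 1_{|\xi|<1}\frac{(x\cdot\xi)^6}{6!}\Big)\frac{d\xi}{|\xi|^8}=|x|^6(C_1\log|x|+C_2).
\]
The integral of the absolute value is $O(\la x\ra^6\omega(x))$, so \eqref{weights} permits the use of Fubini's theorem below. The moments of $vw$ vanish through order three, so $\la[P]w,w\ra=0$ for every polynomial $P$ of degree at most six. Hence $\la Sw,w\ra$ is a positive multiple of $\int|\widehat{vw}(\xi)|^2|\xi|^{-8}d\xi$. Finally, $vw\ne0$ because $w=Uv\phi_w\ne0$.
\end{proof}

\section{Asymptotic expansion of the distorted plane waves at zero energy}\label{sec:asymp}
In this section we prove Theorem \ref{asymp}. We begin with an algebraic lemma.

\begin{lemma}\label{pencil}
Let $A$ be a bounded operator on a Hilbert space $X$.
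\begin{itemize}
\item[(i)] If $B$ has finite rank and $A+LB$ is invertible for one value of $L$, then it is invertible for all but finitely many, and its inverse is rational in $L$.
\item[(ii)] Let $A$ be self-adjoint and Fredholm, and let $p:X\to Y$ be bounded, with $\ker A\cap\ker p=\{0\}$. Then $A_L=A-\frac L{2\pi}p^*p$ is invertible for large $|L|$, and $pA_L^{-1}p^*=O(|L|^{-1})$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) reduces to inverting $1+sC$ with $C$ of finite rank. We have $(1+sC)^{-1}=1-s(1+sC|_{\operatorname{ran}C})^{-1}C$, and Cramer's rule applies.

For (ii), let $L\ne0$ be purely imaginary, and suppose that $A_Lu=p^*h$. Pairing with $u$ and taking imaginary parts gives $|L|\,\|pu\|\le2\pi\|h\|$. With $h=0$, this gives $pu=0$ and then $Au=0$. So $A_L$ is injective, and it is invertible because its index is zero. By (i), $pA_L^{-1}p^*$ is rational. It is $O(|L|^{-1})$ on the imaginary axis, and therefore in every direction.
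\end{proof}

\subsection{The limiting system}
Put $T_L=T+\frac L{8\pi}[|x|^2]$ and, if $\mu>14$, $S_L=S+\frac L{4608\pi}[|x|^6]$. By \eqref{exp1}, \eqref{exp2} and \eqref{weights},
\begin{equation}\label{Mexp}
M=T_L+\frac i{8\lambda^2}\Gamma^*\Gamma+
\begin{cases}O_2(\lambda^{2+\eps}),&Z_3=\{0\},\\ \lambda^4S_L+O_2(\lambda^{4+\eps}),&Z_3\ne\{0\}.\end{cases}
\end{equation}
For $w\in Z_2$ we have
\begin{equation}\label{ell}
T_Lw=\ell(w)v,\qquad\ell(w)=c(w)+\frac L{8\pi}\tau(w).
\end{equation}
In particular, $T_L$ vanishes on $Z_3$. Applying the binomial theorem to the terms of degree $2j$ in $J_0(|x-z|)=\int e^{i\theta\cdot(x-z)}d\theta$ gives
\begin{equation}\label{binomial}
\la[|x|^{2j}]w,w'\ra=(-4)^j(j!)^2\sum_{k=0}^{2j}\la p_kw,p_{2j-k}w'\ra .
\end{equation}
We use this for $j=1$ and, when $\mu>14$, for $j=3$.

Decompose $L^2=X_0\oplus X_1\oplus X_2\oplus X_3$, where
\[
X_0=\C v,\qquad X_1=v^\perp\ominus Z_2,\qquad X_2=Z_2\ominus Z_3,\qquad X_3=Z_3.
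\]
Let $Q_j$ be the orthogonal projection onto $X_j$, and write $u_j=Q_ju$. Terms involving $X_3$ are omitted when $X_3=\{0\}$. Set
\[
B_\lambda=\sum_{j=0}^3\lambda^{2-j}Q_j,\qquad\gamma=\sum_{j=0}^3p_jQ_j:L^2\to Y.
\]
Let $h_\theta\in Y$ be the Dirichlet kernel, defined by $\la h_\theta,q\ra=\overline{q(\theta)}$ for $q\in Y$. The functions $h_\theta$ span $Y$.

For $\lambda\le1$, the function $e^{-i\lambda\theta\cdot z}$ differs from its Taylor polynomial of degree $j$ by $O_*(\lambda^{j+1}\la z\ra^{\max(3,j+1)})$. Also, $p_k=0$ on $X_j$ for $k<j$. By \eqref{weights}, it follows that
\begin{equation}\label{Gamma}
\lambda^{-j}\Gamma w=p_jw+O_*(\lambda\|w\|)
\end{equation}
for $w\in X_j$, and also for $w\in Z_4$ with $j=4$. Consequently,
\[
\lambda^{-2}\Gamma B_\lambda=\gamma+O_2(\lambda),\qquad\lambda^{-2}B_\lambda(ve^{i\lambda\theta\cdot x})=\gamma^*h_\theta+O_*(\lambda).
\]
The $(j,k)$ block of $\lambda^{-2}B_\lambda T_LB_\lambda$ is $\lambda^{2-j-k}Q_jT_LQ_k$. It is $O_2(\lambda|L|)$ if $j+k\le1$. It vanishes if $j+k\ge3$, by \eqref{ell} and self-adjointness. The term $\lambda^4S_L$ survives only in the block $(3,3)$. Thus \eqref{Mexp} gives
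\begin{equation}\label{scaled}
\lambda^{-2}B_\lambda MB_\lambda=A(L)+O_2(\lambda^\eps),\qquad A(L)=K_L+\tfrac i8\gamma^*\gamma,
\end{equation}
where
\[
K_L=Q_1T_LQ_1+Q_0T_LQ_2+Q_2T_LQ_0+Q_3S_LQ_3.
\]

We are led to the equation $A(L)u=\gamma^*h$, with $h\in Y$ and $L$ real. Put
\[
\alpha=p_0u_0\in\C,\qquad\rho=h-\tfrac i8\gamma u=h-\tfrac i8(\alpha+p_1u_1+p_2u_2+p_3u_3).
\]
The equation reads $K_Lu=\gamma^*\rho$, and its four components are
\begin{align}
\ell(u_2)&=\la\rho,1\ra,\label{M0}\\
\la T_Lu_1,w\ra&=\la\rho,p_1w\ra\qquad(w\in X_1),\label{M1}\\
\alpha\,\overline{\ell(w)}&=\la\rho,p_2w\ra\qquad(w\in X_2),\label{M2}\\
\la S_Lu_3,w\ra&=\la\rho,p_3w\ra\qquad(w\in X_3).\label{M3}
\end{align}

\begin{proposition}\label{model}
For real $L$ with $|L|\gg1$, the operator $A(L)$ is invertible, and its inverse is rational in $L$. The solution $u=A(L)^{-1}\gamma^*h$ satisfies
\begin{equation}\label{apriori}
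\|p_1u_1\|+\|u_3\|\lesssim|L|^{-1}\|h\|,\qquad\|\rho\|+|\alpha|+\|p_2u_2\|+|\ell(u_2)|\lesssim\|h\|,\qquad\|u_2\|\lesssim|L|\,\|h\|.
\end{equation}
If $\tau\not\equiv0$ on $X_2$, then $|\alpha|\lesssim|L|^{-1}\|h\|$.
\end{proposition}

\begin{proof}
Let $u$ be any solution. Since $\la K_Lu,u\ra$ is real, $\|\gamma u\|^2=8\Im\la h,\gamma u\ra$. Hence
\[
\|\gamma u\|\le8\|h\|,\qquad\|\rho\|\le2\|h\|.
\]

\emph{The components $u_1$ and $u_3$.} By \eqref{binomial}, the compressions of $T_L$ to $X_1$ and of $S_L$ to $X_3$ are
\[
Q_1TQ_1-\frac L{2\pi}p_1^*p_1\qquad\text{and}\qquad Q_3SQ_3-\frac L{2\pi}p_3^*p_3,
\]
where $p_j$ is restricted to $X_j$. Both satisfy the hypotheses of Lemma \ref{pencil}(ii). For the second, this follows from Lemma \ref{positive}, since $\ker p_3=Z_4$. For the first, $Q_1TQ_1$ is Fredholm on $X_1$, because $X_1$ has finite codimension. Suppose that $w\in X_1$, $p_1w=0$ and $Tw\perp X_1$. Then $Tw\perp Z_2$ as well, because $TZ_2\subset\C v$ and $w\perp v$. Hence $Tw\in\C v$, and $w\in Z_2\cap X_1=\{0\}$.

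Equations \eqref{M1} and \eqref{M3} therefore determine $u_1$ and $u_3$ from $\rho$, and $\|p_1u_1\|+\|p_3u_3\|\lesssim|L|^{-1}\|h\|$. Taking $w\in Z_4$ in \eqref{M3} shows that $Su_3\perp Z_4$. By Lemma \ref{positive}, $p_3$ is injective on $\{w\in X_3:Sw\perp Z_4\}$. So $\|u_3\|\lesssim\|p_3u_3\|$.

\emph{The components $u_0$ and $u_2$.} The even part of $\gamma u$ is $\alpha+p_2u_2$, so $\|\alpha+p_2u_2\|\le8\|h\|$. If $\tau\equiv0$ on $X_2$, then $\alpha$ is the mean of this function, by \eqref{dictionary}. Otherwise, \eqref{M2} with a fixed $w$ such that $\tau(w)\ne0$ gives $|\alpha|\lesssim|L|^{-1}\|h\|$. In both cases, $|\alpha|+\|p_2u_2\|\lesssim\|h\|$.

Equation \eqref{M0} bounds $\ell(u_2)$. By \eqref{ell} and \eqref{dictionary}, it follows that $|c(u_2)|\lesssim|L|\,\|h\|$. The map $(c,p_2)$ is injective on $X_2$, so
\begin{equation}\label{u2}
\|u_2\|\lesssim|c(u_2)|+\|p_2u_2\|.
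\end{equation}
This proves \eqref{apriori}.

Taking $h=0$ shows that $A(L)$ is injective. It is a compact perturbation of $U$, so it is invertible. Its inverse is rational by Lemma \ref{pencil}(i).
\end{proof}

\subsection{Proof of Theorem \ref{asymp}}
We proceed in four steps.

\smallskip
\noindent\textbf{Step 1. Comparison with the limiting system.}
Write $f=B_\lambda\widetilde u$, and let $u$, $\alpha$ and $\rho$ correspond to $h=h_\theta$. The operator $A(L)^{-1}$ and its derivatives grow at most like powers of $L$. Hence \eqref{scaled} and a Neumann series give
\begin{equation}\label{compare}
\widetilde u=u+O_*(\lambda^\eps),\qquad\lambda^{-2}\Gamma f=\gamma u+O_*(\lambda^\eps),
\end{equation}
in $L^2(\R^2)$ and $L^2(S^1)$, respectively. Up to $O_*(\lambda^\eps)$, the first three components of $\mathbf m$ are therefore
\[
\alpha,\qquad\int zvu_1\,dz,\qquad L\tau(u_2)=8\pi\big(\ell(u_2)-c(u_2)\big).
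\]
These quantities are rational in $L$ and linear in $h_\theta$. Thus a bound by a power of $|L|$, valid for all $\|h\|\le1$, is automatically an $O_*$ bound. By \eqref{apriori}, the first two are $O_*(1)$. The third is $O_*(|L|)$, and it is $O_*(1)$ if $u_2$ is bounded.

In what follows, degrees refer to the linear maps $h\mapsto u_j$ on $Y$. Since the $h_\theta$ span $Y$, we may use any fixed $h\in Y$ to bound a degree from below.

\smallskip
\noindent\textbf{Step 2. Proof of \textup{(II)}.}
By \eqref{compare}, $f=\lambda^{-1}(u_3+O_*(\lambda^\eps))$, and $\deg u_3\le-1$ by \eqref{apriori}. Together with Step 1, this gives $\mathbf m=O_*(|\lambda L|^{-1})$.

Since there is a $d$-wave, we can choose $w_0\in X_3$ with $h=p_3w_0\ne0$. This function is odd, so \eqref{M3} gives
\[
\la S_Lu_3,w_0\ra=\|h\|^2-\tfrac i8\la p_1u_1+p_3u_3,h\ra=\|h\|^2+O(|L|^{-1}).
\]
As $\|S_L\|\lesssim|L|$, the degree of $u_3$ is exactly $-1$. Hence $\lambda Lf$ converges, uniformly in $\theta$, to a nonzero continuous function of $\theta$. Any nonzero value $w$ of this function has the required property.

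\smallskip
\noindent\textbf{Step 3. The expansion in \textup{(I)}.}
Now $X_3=Z_4$. Put $\widetilde u_4=\lambda^{-1}\widetilde u_3\in Z_4$, so that $f=u_2+\widetilde u_4+O_*(\lambda^\eps)$. To find $\widetilde u_4$, pair the exact equation $Mf=ve^{i\lambda\theta\cdot x}$ with $w\in Z_4$ and divide by $\lambda^4$. Since $T_Lw=0$, formulas \eqref{Mexp}, \eqref{Gamma} and \eqref{compare} give
\[
\big\la(S_L+O_2(\lambda^\eps))f,w\big\ra=\la\rho,p_4w\ra+O_*(\lambda^\eps\|w\|).
\]
By \eqref{binomial}, the compression of $S_L$ to $Z_4$ equals that of $S$, which is invertible by Lemma \ref{positive}. Hence $\widetilde u_4=u_4+O_*(\lambda^\eps)$, where $u_4\in Z_4$ is defined by
\begin{equation}\label{M4}
\la Su_4,w\ra=\la\rho,p_4w\ra-\la Su_2,w\ra+\frac L{2\pi}\la p_2u_2,p_4w\ra\qquad(w\in Z_4).
\end{equation}
If $Z_4=\{0\}$, we simply put $u_4=0$. In either case,
\[
f=f^0+O_*(\lambda^\eps),\qquad f^0=u_2+u_4\in Z_2.
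\]
The function $f^0$ is rational, and $\deg f^0\le1$ by \eqref{apriori} and \eqref{M4}. Put $\nu=\max(\deg f^0,-1)$. Since $u_2=Q_2f^0$, Step 1 gives $\mathbf m=O_*(|L|^n)$.

By \eqref{series}, \eqref{exp1} and \eqref{compare},
\begin{align*}
\psi(x)&=e^{i\lambda\theta\cdot x}-\frac i8\int e^{i\lambda\theta'\cdot x}\lambda^{-2}\Gamma f(\theta')\,d\theta'-\lambda^{-2}\Re F(\lambda\,\cdot)*(vf)\\
&=\la\rho,1\ra-G*(vf^0)-\frac L{8\pi}\tau(f^0)+O_2(\lambda^\eps\la x\ra^5),
\end{align*}
where we used $\la h_\theta,1\ra=1$. By \eqref{M0}, $\la\rho,1\ra=\ell(u_2)=\ell(f^0)$. The main term is therefore $c(f^0)-G*(vf^0)=\phi_{f^0}$. This proves \eqref{local} with $\Psi=\phi_{f^0}$, and $\deg\Psi=\deg f^0$ by Proposition \ref{char}.

\smallskip
\noindent\textbf{Step 4. The value of $\nu$.}

\smallskip
\emph{(i) Regular point or first-kind resonance.} Here $Z_2=\{0\}$, so $f^0=0$ and $\nu=-1$.

\smallskip
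\emph{(ii) Second-kind resonance.} Here $X_3=\{0\}$, $X_2=Z_2\ne\{0\}$ and $f^0=u_2$. There are three possibilities on $X_2$.

Suppose that $\tau\not\equiv0$ and $\ker p_2\ne\{0\}$. Choose $w_1$ with $\tau(w_1)\ne0$ and $w_0\ne0$ with $p_2w_0=0$. Then $\ell(w_0)=c(w_0)\ne0$. For $h=\frac i8p_2w_1$, the vector
\[
u=u_2=w_1-\frac{\ell(w_1)}{c(w_0)}w_0
\]
has $\rho=0$ and $\ell(u_2)=0$, so it solves \eqref{M0}--\eqref{M2}. Its degree is one, and $\nu=1$.

Suppose that $\tau\equiv0$. Then $c=\ell$, so $u_2$ is bounded by \eqref{apriori} and \eqref{u2}. Take $0\ne w_0\in X_2$ and $h=c(w_0)+\frac i8p_2w_0$. For $u=u_2=w_0$, the function $\rho=c(w_0)$ is constant, and \eqref{M0}--\eqref{M2} hold by \eqref{dictionary}. Hence $\nu=0$.

Suppose that $\tau\not\equiv0$ and $p_2$ is injective. Then $u_2$ is bounded by \eqref{apriori}, and so is $L\tau(u_2)=8\pi(\ell(u_2)-c(u_2))$. If $\ker\tau=\{0\}$, it follows that $u_2=O(|L|^{-1})$, so $\nu=-1$. Otherwise, take $0\ne w_0\in\ker\tau$ and $h=p_2w_0\ne0$. This function is even and has mean zero, so \eqref{M2} gives
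\[
\|h\|^2-\tfrac i8\la p_2u_2,h\ra=\alpha\,\overline{c(w_0)}=O(|L|^{-1}).
\]
Thus $u_2$ does not tend to zero, and $\nu=0$.

\smallskip
\emph{(iii) Eigenvalue without a $p$-wave.} Here $X_2=\{0\}$ and $f^0=u_4$. The even part of $\rho-h$ is constant, and $\la\rho,1\ra=0$ by \eqref{M0}. Since $p_4w$ is even, \eqref{M4} becomes
\[
\la Su_4,w\ra=\big\la h-\la h,1\ra,\,p_4w\big\ra\qquad(w\in Z_4).
\]
So $u_4$ is independent of $L$. It vanishes for every $h\in Y$ exactly when every $p_4w$ is constant, that is, when $\E_2=\E_3$. In that case $\nu=-1$, and otherwise $\nu=0$. \qed

\section{The proofs of Lemmas \ref{spatial} and \ref{osc}}\label{sec:lemmas}
Both proofs use van der Corput's lemma \cite[Chapter VIII, \S1.2]{St}: if $\Phi$ is a real quadratic polynomial with $\Phi''\ne0$ and $b\in C_c^1(\R)$, then
\begin{equation}\label{vdc}
\Big|\int e^{i\Phi}b\Big|\lesssim|\Phi''|^{-1/2}\|b'\|_{L^1}.
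\end{equation}

\subsection{Proof of Lemma \ref{spatial}}
We treat the plane wave and the scattered wave in turn.

\smallskip
\noindent\textbf{Step 1. Integration over the circle.}
We claim that if $a=O_*(m)$, then
\begin{equation}\label{circle}
\int e^{-i\lambda\theta\cdot y}a(\lambda,\theta)\,d\theta=\sum_\pm e^{\pm i\lambda|y|}O_2\big(m\la\lambda y\ra^{-1/2}\big).
\end{equation}
Rotate so that $y=(|y|,0)$, and write $\theta=(\cos\vartheta,\sin\vartheta)$. By a partition of unity and symmetry, we may assume that $a$ vanishes near $\vartheta=\pi$. In the variable $s=2\sin(\vartheta/2)$, the integral is
\[
e^{-i\lambda|y|}\int e^{i\lambda|y|s^2/2}b(\lambda,s)\,ds,
\]
where $b=O_*(m)$ is supported in a fixed compact subset of $(-2,2)$. On the inner exponential, $D$ acts as $\frac s2\partial_s$. So applying $D$ to the last integral replaces $b$ by $Db-\frac12\partial_s(sb)$. After at most two such steps, the amplitude is still $O(m)$ in $C^1$. Now \eqref{vdc} and the trivial bound give \eqref{circle}. The case $a=1$ is the assertion about $J_0$.

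\smallskip
\noindent\textbf{Step 2. The scattered wave.}
Let $\lambda\le2\lambda_0$. We claim that
\begin{equation}\label{scattered}
R_0^+(\lambda^4)vf(x)=e^{i\lambda|x|}O_*\big(N\la\lambda x\ra^{-1/2}\big).
\end{equation}
Put $g(s)=\chi(s)\log s$. The function $F$ is $C^1$, and its second derivatives are integrable along line segments. Taylor's formula and \eqref{hessian} give
\begin{equation}\label{taylor}
\lambda^{-2}F(\lambda(x-z))=\lambda^{-2}F(\lambda x)-\lambda^{-1}z\cdot\nabla F(\lambda x)+\frac{|z|^2}{8\pi}g(\lambda\la x\ra)+\mathcal R_1+\mathcal R_2,
\end{equation}
where
\begin{align*}
\mathcal R_1&=\sum_{i,j}z_iz_j\int_0^1(1-s)\Phi_{ij}(\lambda(x-sz))\,ds,\\
\mathcal R_2&=\frac{|z|^2}{4\pi}\int_0^1(1-s)\big(g(\lambda|x-sz|)-g(\lambda\la x\ra)\big)\,ds.
\end{align*}
Each of $F(\lambda x)$, $\nabla F(\lambda x)$ and $L^{-1}g(\lambda\la x\ra)$ is $e^{i\lambda|x|}O_2(\la\lambda x\ra^{-1/2})$. After integration against $v(z)f(z)$, the first three terms of \eqref{taylor} are therefore controlled by the first three components of $\mathbf m$. By \eqref{weights} and the Cauchy--Schwarz inequality, it remains to show that
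\begin{equation}\label{remainder}
e^{-i\lambda|x|}\mathcal R_j=O_2\big(\la z\ra^{9/2}\omega(z)\la\lambda x\ra^{-1/2}\big),\qquad j=1,2.
\end{equation}

For $\mathcal R_1$, this follows from \eqref{outgoing} and $\la\lambda x\ra\le\la\lambda(x-sz)\ra\la z\ra$.

The term $\mathcal R_2$ vanishes unless $\la\lambda x\ra\le3\la z\ra$, and in that region $e^{-i\lambda|x|}=O_2(\la z\ra^{5/2}\la\lambda x\ra^{-1/2})$. Since $(s\partial_s)^kg$ is bounded for $k=1,2,3$,
\[
g(\lambda|x-sz|)-g(\lambda\la x\ra)=O_2\Big(\Big|\log\frac{|x-sz|}{\la x\ra}\Big|\Big),
\qquad
\Big|\log\frac{|x-sz|}{\la x\ra}\Big|\le\log\la z\ra+\log\Big(1+\frac1{|x-sz|}\Big).
\]
For $z\ne0$ we have $|x-sz|\ge|z||s-s_0|$, with $s_0=x\cdot z/|z|^2$. So the last expression has integral $O(1+|\log|z||)$ over $0\le s\le1$. As $|z|^2(1+|\log|z||)\lesssim\la z\ra^2\omega(z)$, we obtain \eqref{remainder}, and hence \eqref{scattered}.

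\smallskip
\noindent\textbf{Step 3. Conclusion.}
Insert \eqref{deff} and \eqref{scattered} into \eqref{density}. The two plane waves give $J_0(\lambda|x-y|)$. By \eqref{circle} for the cross terms, and directly for the product of the scattered waves, the rest is a sum of terms
\[
e^{i\lambda(\pm|x|\pm|y|)}O_2\big(N^2\la\lambda x\ra^{-1/2}\la\lambda y\ra^{-1/2}\big),
\]
with independent signs. Since $\la\lambda r\ra\le\la\lambda x\ra\la\lambda y\ra$ for $|r|\le|x|+|y|$, the kernel $E_\lambda$ has size $N^2$. \qed

\subsection{Proof of Lemma \ref{osc}}
If $t\Lambda^2<1$, the trivial bound gives $|I_\Lambda(a)|\lesssim\Lambda^2=t^{-1}e^{-\sigma}$.

If $t\Lambda^2\ge1$, then $\kappa(t\lambda^2)=\sum_\pm e^{\pm it\lambda^2}O_2(1)$ on $[\Lambda/2,2\Lambda]$. So it suffices to estimate $\int e^{i\Phi}b\,d\lambda$, where $\Phi=\pm t\lambda^2+r\lambda$ and $b=O_2(\Lambda\la\Lambda r\ra^{-1/2})$ is supported in that interval. For stationary $\Lambda$, we have $\la\Lambda r\ra\sim t\Lambda^2$, and \eqref{vdc} gives the bound
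\[
Ct^{-1/2}\Lambda(t\Lambda^2)^{-1/2}=Ct^{-1}.
\]
Otherwise $|\Phi'|\ge t\Lambda/2$ and $|\Phi''|=2t$. Two integrations by parts then give the bound $C\Lambda^2(t\Lambda^2)^{-2}=Ct^{-1}e^{-\sigma}$.

Finally, a stationary $\Lambda$ lies in $[|r|/(8t),2|r|/t]$, which contains at most five dyadic numbers. \qed

\end{document}
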